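\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\NSW}{NSW}
\DeclareMathOperator{\LW}{LW}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{A Truthful Mechanism for General Combinatorial Auctions\\ with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study combinatorial auctions in which each of $n$ bidders has an arbitrary private valuation and a private budget. The standard benchmark for such auctions is the \emph{liquid welfare}, which counts each bidder's value only up to her budget. Dobzinski and Paes Leme asked whether truthful mechanisms can approximate it well in combinatorial auctions, and the known positive answers require valuations without complements. We answer the question for general valuations, where the answer depends on the range of the values. For integer values and budgets, with values at most $V$, we give a truthful-in-expectation mechanism with approximation factor $2^{O(\log^{2/3}(nV))}$, which is $n^{o(1)}$ when $V$ is polynomial in $n$. The mechanism runs the partial allocation mechanism on a random sample of the bidders, drawn with a slight bias toward high Nash social welfare. We also prove that some restriction on $V$ is necessary. With $V=2^{O(n^2)}$, polynomially many items, and equal public budgets, no truthful-in-expectation mechanism has a factor below $(1-\epsilon)n$, whatever its running time. Giving all the items to a random bidder is then essentially optimal.
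\end{abstract}

\section{Introduction}

In a combinatorial auction, $m$ indivisible items are sold to $n$ bidders, and bidder $i$ has a value $v_i(X)$ for each bundle $X$. We consider bidders who also have budgets, so that $i$ cannot pay more than $B_i$ however much she values her bundle. The designer would like an allocation $a$ with high \emph{liquid welfare} $\sum_i\min\{v_i(a_i),B_i\}$. This is the amount that the bidders are both willing and able to pay for $a$. Valuations and budgets are private, so the designer must also make it optimal to report them truthfully.

Without budgets, the VCG mechanism solves this problem exactly for all valuations, and the only remaining obstacle is computational. With budgets, incentives become an obstacle in their own right. One cannot run VCG on the capped values $\min\{v_i,B_i\}$: a bidder with two bundles worth more than her budget would appear indifferent between them, and she could gain by hiding the one she likes less. Payments are too small to deter her. When \citet{DPL14} proposed liquid welfare as an objective, they gave mechanisms for a single divisible good and asked whether truthful mechanisms can achieve a good approximation in combinatorial auctions, with or without computational constraints.

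The subsequent positive results restrict the market or the valuations. \citet{LX15} obtain a constant factor for one divisible good, and \citet{LX17} do so for several divisible goods in a large market. For indivisible items, \citet{FLP19} obtain factors of $O(\log m)$ and $O(\sqrt{\log m})$ for XOS valuations by adapting mechanisms that post item prices. This approach cannot extend to valuations with complements, for which every protocol with polynomial communication loses a polynomial factor \citep{Nis02}. For general valuations we know of no published subpolynomial guarantee, and of no published superconstant lower bound for mechanisms with unlimited computation.

Our mechanism builds on an idea that \citet{ACGH20} introduced for one-sided matching. The \emph{partial allocation} (PA) mechanism of \citet{CGG13} maximizes the product of the agents' utilities, and it replaces payments by a chance of receiving nothing. Abebe et al.\ run PA on a \emph{random sample} of the agents, which keeps its incentives while leaving room to repair its penalties. A penalty that needs no money suits bidders whose budgets are exhausted. With indivisible items and complements, however, PA can withhold almost everything. We show that this does not happen on a suitably drawn sample.

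\subsection*{Our Results.}

Our main positive result is the \emph{Nash sampling} (NS) mechanism. It is truthful in expectation for arbitrary valuations and private budgets, and it never charges a bidder more than her budget or her value for the bundle she receives. It needs a public upper bound $V$ on the values, in units in which the optimal liquid welfare is at least $1$. Its approximation factor is $2^{O(\log^{2/3}(nV))}$. The same guarantee holds for its revenue.

The analysis rests on an inequality about how the optimal Nash social welfare changes when a bidder leaves. If a set of bidders is drawn with probability proportional to a power of its optimal Nash product, then the expected sum of the logarithmic PA penalties is bounded in terms of the normalizing constant of that distribution. The inequality needs no convexity. It takes the place of the $1/e$ guarantee that PA has for divisible goods.

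We complement this with a tight lower bound for unrestricted values. Giving all the items to a random bidder is an $n$-approximation, and we prove that no truthful-in-expectation mechanism has a factor below $(1-\epsilon)n$. The hard instances have unit budgets, $m=O(n^6)$ items, and integer values up to $V=2^{O(n^2)}$, so the bound is also $\Omega(m^{1/6})$ and $\Omega(\sqrt{\log V})$. The question of Dobzinski and Paes Leme therefore has a negative answer for general valuations, while a subpolynomial factor is possible when the values are polynomially bounded. We do not determine the exact dependence on $V$.

\paragraph{Structure.}
Sections~\ref{s:prelim} and~\ref{s:benchmark} define the model and the benchmark. Section~\ref{s:lower} proves the lower bound. Section~\ref{s:mechanism} presents the mechanism and proves its guarantees, using a bound on the PA penalties that is established in Section~\ref{s:penalties}.

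\section{Preliminaries}\label{s:prelim}

Let $N$ be the set of $n$ bidders and $M$ the set of $m$ items. An \emph{allocation} $a=(a_1,\dots,a_n)$ consists of disjoint, possibly empty, bundles. Bidder $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and a budget $B_i>0$. If she receives $X$ and pays $p$, her utility is $v_i(X)-p$ when $p\le B_i$ and $-\infty$ otherwise.

A mechanism maps the reported valuations and budgets to a random allocation and random payments. No payment is negative or exceeds the reported budget. We call the mechanism \emph{truthful} if, whatever the others report, each bidder maximizes her expected utility by reporting her true valuation and budget. The expectation is over the coins of the mechanism only. The mechanism is \emph{ex post individually rational} if a truthful bidder has nonnegative utility in every outcome.

We use the PA mechanism of \citet{CGG13} over integral allocations. We apply it to auxiliary functions $w_i:2^M\to\mathbb{R}_{\ge0}$, which Section~\ref{s:mechanism} derives from the reports. We write $S-i$ for $S\setminus\{i\}$ and $S+i$ for $S\cup\{i\}$.

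\begin{definition}\label{d:pa}
For $S\subseteq N$, let $\NSW(S)=\max_a\prod_{i\in S}w_i(a_i)$, with $\NSW(\emptyset)=1$. If $\NSW(S)>0$, the \emph{partial allocation} mechanism on $S$ picks a maximizing allocation $a^S$ and offers each $i\in S$ the bundle $a^S_i$ with probability
\[
f_i(S)=\frac{\prod_{k\in S-i}w_k(a^S_k)}{\NSW(S-i)}.
\]
If $\NSW(S)=0$, it makes no offers.
\end{definition}

When $\NSW(S)>0$, the definition gives $0<f_i(S)\le1$ and
\begin{equation}\label{e:ratio}
f_i(S)\,w_i(a_i^S)=\frac{\NSW(S)}{\NSW(S-i)}.
\end{equation}
The incentive argument of Cole et al.\ applies unchanged.

\begin{lemma}[\citealp{CGG13}]\label{l:pa}
Let $i\in S$ and $\NSW(S-i)>0$. Suppose that after $w_i$ is replaced by some other function, PA on $S$ offers $i$ the bundle $X$ with probability $f$. Then $f\,w_i(X)\le\NSW(S)/\NSW(S-i)$, where both sides use the original $w_i$.
\end{lemma}

\begin{proof}
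If no offer is made, there is nothing to prove. Otherwise let $a$ be the allocation that PA picks. Then $f\,w_i(X)=\prod_{k\in S}w_k(a_k)/\NSW(S-i)$, and the numerator is at most $\NSW(S)$.
\end{proof}

\section{The Liquid Welfare Benchmark}\label{s:benchmark}

\begin{definition}
The \emph{liquid welfare} of an allocation is $\LW(a)=\sum_i\min\{v_i(a_i),B_i\}$, and $\OPT=\max_a\LW(a)$. A mechanism is a \emph{$\rho$-approximation} on a class of instances if its allocation under truthful reports satisfies $\E[\LW(a)]\ge\OPT/\rho$ on every instance in the class.
\end{definition}

The cap is applied to each realized allocation, as in the work of \citet{LX15} and \citet{FLP19}. A small chance of a very valuable bundle therefore counts for little. Capping each bidder's \emph{expected} value would give a different objective, which we do not study.

For this reason, we cannot simply treat probabilities as divisible goods and run PA over lotteries. Suppose that all budgets are $1$, and that each bidder has value $1$ for an item of her own and value $n^2$ for all the items together. Then $\OPT=n$. The product of the expected values is maximized by giving everything to a random bidder, which has liquid welfare $1$.

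An ex post individually rational mechanism charges bidder $i$ at most $\min\{v_i(a_i),B_i\}$. Its revenue is thus a lower bound on its liquid welfare.

\section{Inapproximability with Exponentially Large Values}\label{s:lower}

Giving $M$ to a uniformly random bidder for free is truthful, and its expected liquid welfare is $\frac1n\sum_i\min\{v_i(M),B_i\}\ge\OPT/n$. This section shows that no truthful mechanism does appreciably better.

\begin{theorem}\label{t:lower}
Fix $\epsilon\in(0,1)$. For every $n\ge2$ there are $m=O(n^6)$ and $V=2^{O(n^2)}$ such that the following holds. On instances with $n$ bidders, $m$ items, integer values at most $V$, and all budgets publicly known to equal $1$, no truthful mechanism has an approximation factor below $(1-\epsilon)n$.
\end{theorem}

In the hard instances, each coalition of bidders can divide a random amount of value among its members. Any member can claim most of this amount by pretending that the outcomes that give her less are worthless. The resulting reports look like a typical instance in which the coalition has less to divide. If the mechanism serves many members of the coalition in those instances, it must concede most of the original amount to each of them, which is impossible.

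\paragraph{Plans.}
We first use the items to force the winners to agree on a common outcome. A \emph{plan} is a string $\omega\in\{0,1\}^d$. For each pair of bidders $i<k$ and each position $r\le d$, we create two items $(i,k,r,0)$ and $(i,k,r,1)$, so $m=n(n-1)d$. The bundle of bidder $i$ in plan $\omega$ is
\[
A_i(\omega)=\{(i,k,r,\omega_r):k>i,\ r\le d\}\ \cup\ \{(k,i,r,1-\omega_r):k<i,\ r\le d\}.
\]
For $i\ne k$, the bundles $A_i(\omega)$ and $A_k(\omega')$ are disjoint if and only if $\omega=\omega'$.

A \emph{table} $y$ assigns a vector $y(\omega)\in\{0,\dots,V\}^n$ to each plan. It defines the valuations
\[
v_i(X)=\max\{y_i(\omega):A_i(\omega)\subseteq X\},
\]
where an empty maximum is $0$. Call $i$ a \emph{winner} of an allocation $a$ if $v_i(a_i)>0$. With unit budgets, the liquid welfare is the number of winners.

Suppose that $a$ has a winner, and choose for each winner a plan that attains her value. The winners' bundles are disjoint, so these plans coincide. Hence there is a plan $\omega$ with $A_i(\omega)\subseteq a_i$ and $v_i(a_i)=y_i(\omega)$ for every winner $i$. We call the lexicographically first such $\omega$ the \emph{plan of $a$}, and we call the support of $y(\omega)$ the \emph{coalition of $a$}. The coalition contains all the winners.

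Fix a truthful mechanism. For a table $y$ and a nonempty $Q\subseteq N$, let $h_Q(y)$ be the probability that the coalition of its allocation is $Q$. Let $g_{i,Q}(y)$ be the probability that the coalition is $Q$ and $i$ is a winner. Then
\begin{equation}\label{e:count}
\sum_Q h_Q(y)\le1,\qquad \E[\LW\mid y]=\sum_Q\sum_{i\in Q}g_{i,Q}(y).
\end{equation}

\paragraph{A random table.}
Set
\[
\tau=\Big\lceil\frac4\epsilon\Big\rceil,\quad
\eta=\frac1{\tau n2^n},\quad
R=\Big\lceil\tau\ln\frac1\eta\Big\rceil,\quad
V=n\tau^{nR},\quad
J=\frac{(V+1)^n}{\eta},\quad
d=\lceil n\log_2J\rceil.
\]
For fixed $\epsilon$ we have $R=O(n)$, $\log V=O(n^2)$, $d=O(n^4)$ and $m=O(n^6)$. The table is drawn in three steps.
\begin{enumerate}
\item Independently for each nonempty $Q\subseteq N$, draw $k_Q\in\{0,\dots,R\}$ with $\Pr[k_Q=k]$ proportional to $(1-1/\tau)^k$. Let $D_Q=n\tau^{(n-|Q|)R+k_Q}$. Let $Y_Q$ be the set of nonnegative integer vectors with support exactly $Q$ and sum at most $D_Q$.
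\item Independently for each $Q$ and each vector in $Y_Q$, draw a multiplicity uniformly from $\{1,\dots,J^{n-|Q|}\}$.
\item Choose a uniformly random table in which each of these vectors occurs with its multiplicity and all other plans have the zero vector.
\end{enumerate}
The multiplicities sum to at most $(V+1)^nJ^{n-1}\le2^d$, so there are enough plans. We always have $D_Q\le V$, and $D_Q\le D_{Q-i}$ for $i\in Q$ with $|Q|\ge2$. The all-ones vector belongs to $Y_N$, so $\OPT=n$ for every table drawn.

For $i\in Q$ and $k_Q\ge1$, define the table $y^{i,Q}$ as follows. Let $s=(1-1/\tau)D_Q$, which is an integer. In every plan whose vector has support exactly $Q$, replace $y_i(\omega)$ by $\max\{y_i(\omega)-s,0\}$. Leave all other entries as they are. Only the valuation of $i$ changes, so this is a misreport available to her. It is almost undetectable.

\begin{lemma}\label{l:hide}
Let $i\in Q$ and $0\le k<R$. The distribution of $y^{i,Q}$ given $k_Q=k+1$ is within total variation distance $\eta$ of the distribution of $y$ given $k_Q=k$.
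\end{lemma}

\begin{proof}
\end{proof}
\begin{proof}
Fix $k_{Q'}$ for all $Q'\ne Q$. Both distributions are invariant under permutations of the plans, so it suffices to compare the multiplicities of the nonzero vectors.

Subtracting $s$ from coordinate $i$ is a bijection from the vectors in $Y_Q$ whose $i$th coordinate exceeds $s$ to the vectors with support $Q$ and sum at most $D_Q/\tau$. The latter set is $Y_Q$ for $k_Q=k$. Thus the new multiplicities on support $Q$ have exactly the required distribution.

Every other vector in $Y_Q$ loses its $i$th coordinate. If $Q=\{i\}$, it becomes zero and we are done. Otherwise it becomes a vector of $Y_{Q-i}$, because $D_Q\le D_{Q-i}$. At most $(V+1)^nJ^{n-|Q|}$ plans are affected in this way. Condition on all the original multiplicities outside $Y_{Q-i}$. Those in $Y_{Q-i}$ are uniform on a discrete cube of side $J^{n-|Q|+1}$, and the misreport translates them by a fixed vector of $\ell_1$ norm at most $(V+1)^nJ^{n-|Q|}$. Such a translation changes their distribution by at most $(V+1)^n/J=\eta$ in total variation. No other multiplicities change.
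\end{proof}

\begin{lemma}\label{l:incentive}
For every table $y$ drawn with $k_Q\ge1$,
\[
h_Q(y)\ \ge\ \Big(1-\frac1\tau\Big)\sum_{i\in Q}g_{i,Q}(y^{i,Q}).
\]
\end{lemma}

\begin{proof}
For $i\in Q$, let $v_i$ and $v_i'$ be her valuations in $y$ and $y^{i,Q}$, and let $\Delta_i=v_i-v_i'\ge0$. Let $a$ and $a^{(i)}$ be the mechanism's allocations on these two tables. Both types of bidder $i$ have budget $1$, so each can afford the other's payments. Adding the two truthfulness inequalities cancels the payments and gives
\begin{equation}\label{e:wmon}
\E[\Delta_i(a_i)]\ \ge\ \E\big[\Delta_i(a^{(i)}_i)\big].
\end{equation}

Suppose that, with respect to $y^{i,Q}$, the allocation $a^{(i)}$ has plan $\omega$, coalition $Q$, and $i$ as a winner. Then $v_i'(a^{(i)}_i)=y_i(\omega)-s$, while $v_i(a^{(i)}_i)\ge y_i(\omega)$. Hence the right side of~\eqref{e:wmon} is at least $s\,g_{i,Q}(y^{i,Q})$.

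Now suppose that $\Delta_i(a_i)>0$. With respect to $y$, bidder $i$ is a winner of $a$, and the plan $\omega$ of $a$ satisfies $\Delta_i(a_i)\le v_i(a_i)=y_i(\omega)$. The coalition of $a$ must be $Q$, since otherwise the misreport would leave $y_i(\omega)$ unchanged and $\Delta_i(a_i)$ would be zero. So $\sum_{i\in Q}\Delta_i(a_i)$ is at most $D_Q$ when the coalition is $Q$, and it is zero otherwise. Summing~\eqref{e:wmon} over $i\in Q$ gives $D_Q\,h_Q(y)\ge s\sum_{i\in Q}g_{i,Q}(y^{i,Q})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $G_Q=\sum_{i\in Q}g_{i,Q}(y)$, which lies in $[0,n]$. For $0\le k<R$, Lemmas~\ref{l:hide} and~\ref{l:incentive} give
\[
\E[h_Q\mid k_Q=k+1]\ \ge\ \Big(1-\frac1\tau\Big)\big(\E[G_Q\mid k_Q=k]-n\eta\big).
\]
Multiply by $\Pr[k_Q=k+1]=(1-1/\tau)\Pr[k_Q=k]$ and sum over $k$. Since $\Pr[k_Q=R]\le(1-1/\tau)^R\le\eta$, we obtain
\[
\E[h_Q]\ \ge\ \Big(1-\frac1\tau\Big)^2\big(\E[G_Q]-2n\eta\big).
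\]
Summing over $Q$ and using~\eqref{e:count},
\[
\E[\LW]\ \le\ \Big(1-\frac1\tau\Big)^{-2}+\frac2\tau\ \le\ \frac1{1-2/\tau}+\frac2\tau\ \le\ \frac1{1-4/\tau}\ \le\ \frac1{1-\epsilon}.
\]
Some table therefore has $\OPT=n$ and expected liquid welfare at most $1/(1-\epsilon)$.
\end{proof}

\section{Nash Sampling}\label{s:mechanism}

We now assume that all values lie in $[0,V]$ for a public $V\ge1$. The approximation guarantee also assumes $\OPT\ge1$. This holds, for example, whenever values and budgets are integers and some value is positive. Set
\[
K=\ln(nV)+8,\qquad \gamma=K^{-1/3}\le\tfrac12.
\]

The mechanism picks a price level $b$, samples a set $S$ of bidders, and runs PA on $S$. The winners pay between $b/2$ and $b$, which certifies that each contributes at least $b/2$ to the liquid welfare.

Two difficulties arise. First, a uniform sample will not do, because its members may be impossible to serve together, or may incur huge PA penalties. We therefore favor sets with a large Nash product. Second, such a sample depends on the reports, so bidders could try to influence it. We cancel this influence exactly by adjusting the probability with which each sampled bidder is served. From a bidder's point of view, the result is the same as being added to a sample that was drawn without her.

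We randomize the price so that this adjustment is possible even for bidders whose surplus is close to zero. Given $b$, let
\[
p=\frac b2(1+\xi),\qquad\text{where }\Pr[\xi\le x]=x^{\gamma/(1-\gamma)}\text{ for }x\in[0,1].
\]
For each bidder $i$ and bundle $X$, define her \emph{acceptance probability} and her normalized \emph{expected surplus} by
\begin{align*}
\alpha_i(X)&=\Pr\big[p\le\min\{v_i(X),B_i\}\big],\\
w_i(X)&=\frac{2}{(1-\gamma)b}\ \E\big[(v_i(X)-p)\,\ind\{p\le\min\{v_i(X),B_i\}\}\big].
\end{align*}
Call $b$ \emph{generic} if no budget lies in the open interval $\big(\frac b2,\frac b2(1+e^{-K})\big)$.

\begin{lemma}\label{l:price}
Let $b\ge4Ve^{-K}$. For every $i$ and $X$:
\begin{enumerate}
\item[(a)] $\alpha_i(X)\le w_i(X)^\gamma$ and $w_i(X)\le e^K\alpha_i(X)\le e^K$;
\item[(b)] if $b$ is generic, then $\alpha_i(X)\ge e^{-2\gamma K}w_i(X)^\gamma$.
\end{enumerate}
\end{lemma}

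\begin{proof}
Write $v,\alpha,w$ for $v_i(X),\alpha_i(X),w_i(X)$, and let $\delta=2\min\{v,B_i,b\}/b-1$. If $\delta\le0$, then $\alpha=w=0$ and both claims hold. So let $\delta\in(0,1]$. Then $\alpha=\delta^{\gamma/(1-\gamma)}$ and $v\ge\frac b2(1+\delta)$, which gives
\[
w\ \ge\ \frac{\E[\max\{\delta-\xi,0\}]}{1-\gamma}\ =\ \frac1{1-\gamma}\int_0^\delta x^{\gamma/(1-\gamma)}\,dx\ =\ \delta^{1/(1-\gamma)}.
\]
Thus $w^\gamma\ge\alpha$, with equality if $v\le\min\{B_i,b\}$. Also $w\le4V\alpha/b\le e^K\alpha$. This proves (a), and it proves (b) when $v\le\min\{B_i,b\}$.

Otherwise $\delta=\min\{1,2B_i/b-1\}$, which is at least $e^{-K}$ if $b$ is generic. Then $\alpha=\delta^\gamma\alpha^\gamma\ge e^{-\gamma K}(e^{-K}w)^\gamma$.
\end{proof}

\begin{definition}\label{d:ns}
The \emph{Nash sampling} (NS) mechanism works as follows.
\begin{enumerate}
\item Draw $b\in[4Ve^{-K},V]$ with $\ln b$ uniform. Independently draw $t$ uniformly from $[\gamma K,\gamma K+4K]$. Compute $\alpha_i$ and $w_i$ from the reports.
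\item Give each $S\subseteq N$ the weight $W(S)=e^{-t|S|}\NSW(S)^\gamma$. Let $Z$ be the total weight, and let $Z_{-i}$ be the total weight of the sets that do not contain $i$. Sample $S$ with probability $\pi(S)=W(S)/Z$.
\item Compute the allocation $a^S$ and the probabilities $f_i(S)$ of PA on $S$.
\item Independently give each $i\in S$ the bundle $a_i^S$ with probability
\[
\sigma_i(S)=\frac{Z}{2Z_{-i}}\cdot f_i(S)^{1-\gamma}\cdot\frac{\alpha_i(a_i^S)}{w_i(a_i^S)^\gamma}.
\]
If she receives it, charge her a price drawn from the distribution of $p$ conditioned on $p\le\min\{v_i(a_i^S),B_i\}$. All other bidders receive nothing and pay nothing.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:truthful}
The Nash sampling mechanism is feasible, ex post individually rational, and truthful for private valuations and private budgets.
\end{theorem}

\begin{proof}
Fix $b$ and $t$, which do not depend on the reports. Since $W(\emptyset)=1$, both $Z$ and $Z_{-i}$ are positive. A sampled set has $\NSW(S)>0$, so $w_i(a_i^S)$ and $\alpha_i(a_i^S)$ are positive for its members.

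For feasibility, let $i\notin S'$. Lemma~\ref{l:price}(a) gives $\NSW(S'+i)\le e^K\NSW(S')$, and so
\[
W(S'+i)\le e^{\gamma K-t}\,W(S')\le W(S').
\]
Summing over $S'$ gives $Z\le2Z_{-i}$. By this and Lemma~\ref{l:price}(a), each of the three factors in $\sigma_i(S)$ is at most $1$. The bundles $a_i^S$ are disjoint, so the outcome is feasible. Individual rationality and the budget constraints follow from the conditioning in Step~4.

For truthfulness, fix the reports of all bidders other than $i$. For $S'\subseteq N-i$, let $\mu_i(S')=W(S')/Z_{-i}$. This is a probability distribution that does not depend on the report of $i$. For any report of hers and any $S=S'+i$ of positive weight, equation~\eqref{e:ratio} gives
\[
W(S)=e^{-t}\,W(S')\,\big(f_i(S)\,w_i(a_i^S)\big)^\gamma.
\]
The probability that $S$ is sampled and $i$ is served is therefore
\[
\pi(S)\,\sigma_i(S)=\frac{e^{-t}}2\cdot\mu_i(S')\cdot f_i(S)\cdot\alpha_i(a_i^S).
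\]
So for every report, her bundle and payment have the same joint distribution as in the following experiment. With probability $1-e^{-t}/2$, nothing happens. Otherwise a set $S'$ is drawn from $\mu_i$, and PA is run on $S'+i$. If PA offers her a bundle, a fresh price $p$ is drawn. She buys the bundle if $p$ is at most both her reported value for it and her reported budget.

Condition on $S'$ in this experiment, and let $w_i$ denote her true surplus function. Once a bundle $X$ is offered, the best she can do is to buy it exactly when $p\le\min\{v_i(X),B_i\}$ for her true type. This yields expected utility $\frac{(1-\gamma)b}{2}w_i(X)$. By Lemma~\ref{l:pa}, her expected utility under any report is at most
\[
\frac{(1-\gamma)b}{2}\cdot\frac{\NSW(S'+i)}{\NSW(S')}.
\]
By~\eqref{e:ratio}, the truthful report attains this bound, including when $\NSW(S'+i)=0$.
\end{proof}

It remains to show that PA does not withhold too much from the sample. Section~\ref{s:penalties} proves the following bound (Theorem~\ref{t:penalty}). For fixed $b$, if some allocation $a$ has $w_i(a_i)\ge1$ for $q$ bidders, then
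\begin{equation}\label{e:key}
\E_{t,S}\Big[\sum_{i\in S}f_i(S)\Big]\ \ge\ \frac{q\,e^{-6\gamma K}}{16K}.
\end{equation}

\begin{theorem}\label{t:upper}
On every instance with values at most $V$ and $\OPT\ge1$, the expected revenue and the expected liquid welfare of the Nash sampling mechanism are both at least
\[
\frac{\OPT}{128\,K^2\,e^{8K^{2/3}}},\qquad\text{where }K=\ln(nV)+8.
\]
\end{theorem}

\begin{proof}
Let $a^*$ be an optimal allocation, and let $z_i=\min\{v_i(a_i^*),B_i\}\le V$. Let $q(b)$ be the number of bidders with $z_i\ge b$. Each of these bidders has $\alpha_i(a_i^*)=1$, and hence $w_i(a_i^*)\ge1$ by Lemma~\ref{l:price}(a).

Suppose that $b$ is generic. Using $Z\ge Z_{-i}$, $f_i(S)\le1$ and Lemma~\ref{l:price}(b), we have $\sigma_i(S)\ge\frac12e^{-2\gamma K}f_i(S)$. Every bidder who is served pays at least $b/2$. By~\eqref{e:key}, the expected revenue given $b$ is at least
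\[
\frac{e^{-8\gamma K}}{64K}\;b\,q(b).
\]

Let $b_0=4Ve^{-K}=4e^{-8}/n$. The density of $\ln b$ on $[\ln b_0,\ln V]$ is at least $1/K$. Moreover,
\[
\int_{b_0}^V b\,q(b)\,\frac{db}{b}\ =\ \sum_i\max\{z_i-b_0,0\}\ \ge\ \OPT-4e^{-8}.
\]
The values of $\ln b$ for which $b$ is not generic have measure at most $ne^{-K}\le e^{-8}$. Since $b\,q(b)\le\OPT$, they contribute at most $e^{-8}\,\OPT$ to this integral. As $\OPT\ge1$, the generic values contribute at least $\OPT/2$. The expected revenue is thus at least $e^{-8\gamma K}\OPT/(128K^2)$, and $\gamma K=K^{2/3}$. The liquid welfare is at least the revenue.
\end{proof}

\begin{corollary}
For arbitrary valuations with integer values at most $V$ and integer budgets, the Nash sampling mechanism is a truthful $2^{O(\log^{2/3}(nV))}$-approximation to the liquid welfare. This factor is $n^{o(1)}$ whenever $\log V=o(\log^{3/2}n)$, and in particular whenever $V$ is polynomial in $n$.
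\end{corollary}

\section{Bounding the Penalties}\label{s:penalties}

For divisible goods, \citet{CGG13} prove that PA leaves each agent at least a $1/e$ fraction of her bundle. No such bound holds for integral allocations. Suppose that two bidders each have $w_i=1$ for an item of their own and $w_i=H>1$ for both items together. On the set $S$ of both bidders, PA assigns each her own item, and $f_i(S)=1/H$. Here the large penalty comes with a large increase in the Nash product when a bidder leaves, so our distribution tends to avoid this set. We show that this effect controls the penalties on average.

Throughout this section, $b$ is fixed, so the functions $w_i$ are fixed and take values in $[0,e^K]$. We regard $Z$ and $\pi$ as functions of $t$, and we write
\[
\Lambda(t)=\ln Z,\qquad s(t)=\E_{S\sim\pi}|S|.
\]
Differentiating $Z=\sum_Se^{-t|S|}\NSW(S)^\gamma$ shows that $\Lambda'(t)=-s(t)$.

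\begin{lemma}\label{l:entropy}
For every $t$,
\[
\E_{S\sim\pi}\Big[\sum_{i\in S}\ln\frac1{f_i(S)}\Big]\ \le\ \frac{\Lambda(t)}{\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\pi(S)>0$. By~\eqref{e:ratio}, each $i\in S$ satisfies $\pi(S)/\pi(S-i)=e^{-t}\big(f_i(S)\,w_i(a_i^S)\big)^\gamma$. Multiplying over $i\in S$ gives
\[
\prod_{i\in S}\frac{\pi(S)}{\pi(S-i)}=W(S)\prod_{i\in S}f_i(S)^\gamma=Z\,\pi(S)\prod_{i\in S}f_i(S)^\gamma.
\]
Taking logarithms and rearranging,
\begin{equation}\label{e:identity}
\gamma\sum_{i\in S}\ln\frac1{f_i(S)}=\Lambda(t)+\sum_{i\in S}\ln\frac{\pi(S-i)}{\pi(S)}-\ln\frac1{\pi(S)}.
\end{equation}

Let $I=(I_1,\dots,I_n)$ be the indicator vector of $S\sim\pi$, and let $\mathrm{H}$ denote entropy in nats. The chain rule and the fact that conditioning reduces entropy give $\mathrm{H}(I)\ge\sum_i\mathrm{H}(I_i\mid I_{-i})$, which is a form of the inequality of \citet{Han78}. In $\mathrm{H}(I_i\mid I_{-i})$, we drop the nonnegative contribution of the outcomes with $I_i=0$. This yields
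\[
\E\Big[\ln\frac1{\pi(S)}\Big]=\mathrm{H}(I)\ \ge\ \E\Big[\sum_{i\in S}\ln\frac{\pi(S)+\pi(S-i)}{\pi(S)}\Big]\ \ge\ \E\Big[\sum_{i\in S}\ln\frac{\pi(S-i)}{\pi(S)}\Big].
\]
Taking expectations in~\eqref{e:identity} completes the proof.
\end{proof}

The average logarithmic penalty of a sampled bidder is therefore at most $\Lambda(t)/(\gamma s(t))$. This is small when $\Lambda$ is decreasing quickly relative to its size. It must do so somewhere in the range of $t$, because $\Lambda$ is nearly zero at the end of that range.

\begin{theorem}\label{t:penalty}
Suppose that some allocation $a$ has $w_i(a_i)\ge1$ for $q$ bidders. If $t$ is uniform on $[\gamma K,\gamma K+4K]$ and $S\sim\pi$, then
\[
\E\Big[\sum_{i\in S}f_i(S)\Big]\ \ge\ \frac{q\,e^{-6\gamma K}}{16K}.
\]
\end{theorem}

\begin{proof}
We may assume $q\ge1$, so that $s(t)>0$. Let $F(t)=\E_{S\sim\pi}\big[\sum_{i\in S}f_i(S)\big]$. Apply Jensen's inequality to the distribution that gives each pair $(S,i)$ with $i\in S$ the probability $\pi(S)/s(t)$. With Lemma~\ref{l:entropy}, this gives
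\[
F(t)\ \ge\ s(t)\exp\Big(-\frac{\Lambda(t)}{\gamma\,s(t)}\Big).
\]
If $s(t)\ge\gamma\Lambda(t)$, the exponential is at least $e^{-1/\gamma^2}=e^{-\gamma K}$. Since $\Lambda\ge0$ and $F\ge0$, for every $t$ we have
\[
F(t)\ \ge\ e^{-\gamma K}\big(s(t)-\gamma\Lambda(t)\big)\ =\ -e^{-\gamma K}\big(\Lambda'(t)+\gamma\Lambda(t)\big).
\]
Let $t_0=\gamma K$ and $t_1=t_0+4K$. Multiplying by $e^{\gamma(t-t_1)}\le1$ and integrating,
\begin{equation}\label{e:integral}
\int_{t_0}^{t_1}F(t)\,dt\ \ge\ \int_{t_0}^{t_1}e^{\gamma(t-t_1)}F(t)\,dt\ \ge\ e^{-\gamma K}\big(e^{-4\gamma K}\Lambda(t_0)-\Lambda(t_1)\big).
\end{equation}

Every subset of the $q$ given bidders has Nash product at least $1$, so
\[
\Lambda(t_0)\ \ge\ q\ln\big(1+e^{-\gamma K}\big)\ \ge\ \frac q2\,e^{-\gamma K}.
\]
Every set $S$ has Nash product at most $e^{K|S|}$. Using $n\le e^K$, $\gamma\le1/2$ and $K\ge8$,
\[
\Lambda(t_1)\ \le\ n\ln\big(1+e^{-4K}\big)\ \le\ e^{-3K}\ \le\ \frac14\,e^{-5\gamma K}.
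\]
The right side of~\eqref{e:integral} is thus at least $\frac q4e^{-6\gamma K}$. Dividing by $t_1-t_0=4K$ proves the theorem.
\end{proof}

\section{Further Related Work}\label{s:related}

Efficiency under budgets was first studied mainly through Pareto optimality, which \citet{DLN12} show to be incompatible with deterministic truthfulness in multi-unit auctions with private budgets. For liquid welfare with one divisible good, linear values and public budgets, \citet{DPL14} give a $2$-approximation and a lower bound of $4/3$. \citet{LX15} improve the upper bound to $(1+\sqrt5)/2$, and they give a $34$-approximation for private budgets. \citet{EFV19} study online versions of the problem. A separate literature bounds the liquid welfare of simple auction formats that are not truthful \citep{AFGR17,Vou20,KST26}.

For combinatorial auctions without budgets, the main question is what truthful mechanisms can achieve with limited computation. The answer for general valuations is about $\sqrt m$ \citep{Nis02,LS11}. Much better factors are known for valuations without complements \citep{AS19,AKS21}; see \citet{RS26} for recent developments. \citet{FLP19} show how to transfer posted-price mechanisms for such valuations to liquid welfare. Their mechanisms use polynomially many demand queries and are universally truthful. Ours handles all valuations, but it takes exponential time and is truthful only in expectation. Exponential communication is unavoidable for a subpolynomial factor: the lower bound of \citet{Nis02} holds for valuations with values in $\{0,1\}$, for which unit budgets have no effect. Theorem~\ref{t:lower} applies to both notions of truthfulness.

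Several of our ingredients come from earlier work. The PA mechanism is due to \citet{CGG13}, and running it on a random sample is due to \citet{ACGH20}. Their sample is a uniform half of the agents, and its purpose is to free enough supply to fill in the withheld probability. Ours depends on the reports, and its purpose is to keep the withheld probability small. Our distribution is an instance of the exponential mechanism of \citet{MT07}, taken over sets of bidders. \citet{HK12} show that the exponential mechanism over outcomes is truthful with suitable payments when there are no budgets. Randomly cancelling awards so that each bidder wins with a prescribed probability goes back at least to \citet{APTT03}. In the lower bound, inequality~\eqref{e:wmon} is the standard weak monotonicity condition \citep{BCL06}, and encoding pairwise conflicts by items is also standard \citep{LOS02}.

\section{Conclusion and Future Work}

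For general valuations, budgets limit what truthful mechanisms can achieve even with unlimited computation. With exponentially large values, the best possible approximation factor for liquid welfare is $n$. With polynomially bounded values, running the partial allocation mechanism on a biased sample achieves $n^{o(1)}$.

The main remaining question is the exact dependence on $V$. Our lower bound is $\Omega(\sqrt{\log V})$, so a factor polylogarithmic in $nV$ remains possible. The exponent $2/3$ in our upper bound comes from balancing the loss $e^{O(\gamma K)}$, which is caused by the bias and the range of $t$, against the penalty $e^{1/\gamma^2}$. A different distribution over samples might improve this balance. It would also be interesting to remove the need to know $V$ in advance, and to determine the best factor in terms of $m$ when the values are unrestricted.

\end{document}
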